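\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Problem}[Definition]{Problem}
\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Conjecture}[Definition]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\SD}{\mathscr{D}}
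\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\title{Noncommutative crepant resolutions of fiber products and zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct noncommutative crepant resolutions (NCCRs) of fiber products of any number of Kleinian singularities of type $A$. More generally, we resolve every algebra of abelian Coulomb branch type over a regular base ring, provided its defining divisors satisfy a transversality condition.

It follows that Van den Bergh's conjecture on the existence of NCCRs for Gorenstein toric singularities holds for the cone over every lattice zonotope, and over every Cayley sum of lattice zonotopes, in all dimensions and over any field. We also obtain NCCRs of relative symmetric powers of nodal degenerations.

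The resolutions are explicit sums of rank one modules. The faces of a periodic hyperplane arrangement supply some of the summands. The others are indexed by nested matroids on the sets of walls that meet in a cell.
\end{abstract}
\maketitle

\section{Introduction}
This section introduces the algebras $A(\SD)$ and compares them with the known cases of Van den Bergh's conjecture. Section \ref{sec:main} describes their resolutions and states the three main theorems. The combinatorial tools are developed in Section \ref{sec:nested}. Sections \ref{sec:CM} and \ref{sec:gldim} verify the two defining properties of an NCCR, and Section \ref{sec:applications} deduces the applications. Section \ref{sec:conclusion} lists questions that remain open.

\subsection*{Notation and terminology}
Throughout, $\K$ is a field, and cohomology of spaces has coefficients in $\K$. For a finite set $J$, a vector $x\in\R^J$ and a subset $B\subseteq J$, we put $x(B)=\sum_{e\in B}x_e$. Vectors are compared componentwise and functions pointwise. MCM stands for maximal Cohen--Macaulay.

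\subsection{Noncommutative crepant resolutions}
Let $A$ be a normal Gorenstein domain. Following Van den Bergh \cite{VdB04}, an \emph{NCCR} of $A$ is an algebra $\Lambda=\End_A(L)$, with $L\neq0$ finitely generated and reflexive, such that $\Lambda$ is an MCM $A$-module and has finite global dimension. An NCCR of a toric ring is called \emph{toric} if $L$ is a direct sum of modules of rank one.

\begin{Conjecture}[Van den Bergh \cite{VdB23}; see {\cite[Conj.~2.3]{Mal26}}]\label{conj}
Every affine Gorenstein toric variety has an NCCR.
\end{Conjecture}

Broomhead \cite{Bro12} proved this in dimension three by means of dimer models. In higher dimension it is known for simplicial cones, for class groups of rank one \cite{VdB04,Tom,MS26}, for quotients of quasi-symmetric representations \cite{SVdB17}, and when there is a stacky crepant resolution with fibers of dimension at most one \cite{SVdB20}. Certain Hibi rings are treated in \cite{HN19,HN26}. From dimension four on, a toric NCCR need not exist \cite[\S10.1]{SVdB17}.

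Hartwig \cite{Har16} used vertex configurations of lattice models to study noncommutative deformations of the threefolds
\begin{equation}\label{eq:Xab}
x_1y_1=H^a,\qquad x_2y_2=H^b,
\end{equation}
which are fiber products of two Kleinian singularities. His last open problem asks for a connection with NCCRs. The threefolds \eqref{eq:Xab} themselves are covered by Broomhead's theorem. Fiber products with more factors are not, and they are our starting point.

\subsection{Fiber products of higher rank}

\begin{Definition}\label{def:datum}
A \emph{wall datum} $\SD$ of rank $n$ consists of
\begin{enumerate}[{\rm (i)}]
\item a regular noetherian domain $S\supseteq\K$ of finite Krull dimension, with fraction field $K$;
\item pairwise non-associate prime elements $p_1,\dots,p_s\in S$;
\item a finite set $E=E_1\sqcup\dots\sqcup E_s$, and nonzero linear forms $v_e\colon M\to\Z$ $(e\in E)$ on the lattice $M=\Z^n$, which span the dual of $M_\R=\R^n$.
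\end{enumerate}
We think of $p_j$ as the label of each $e\in E_j$. For $w\in M_\R$ write $w_e=v_e(w)$, and for $c\in\Z^s$ write $p^c=\prod_jp_j^{c_j}$. The algebra of $\SD$ is the following subring of the Laurent polynomial ring $K[M]=\bigoplus_mKt^m$:
\[
A=A(\SD)=\bigoplus_{m\in M}S\,p^{c(m)}t^m,\qquad c(m)_j=\sum_{e\in E_j}\max(m_e,0).
\]
\end{Definition}

\begin{Example}[Fiber products]\label{ex:fiber}
Let $S$ be factorial and let $f_1,\dots,f_n\in S$ be nonzero non-units. For each prime factor of $f_i$, counted with multiplicity, take an index $e$ with that label and let $v_e$ be the $i$-th coordinate. If $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $M$, then $x_i=f_it^{\epsilon_i}$ and $y_i=t^{-\epsilon_i}$ give
\begin{equation}\label{eq:fiber}
A=S[x_1,y_1,\dots,x_n,y_n]/(x_1y_1-f_1,\dots,x_ny_n-f_n).
\end{equation}
For $S=\K[H]$ and $f_i=H^{a_i}$ this is a fiber product of $n$ Kleinian singularities.
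\end{Example}

\begin{Example}[Zonotopes]\label{ex:zonotope}
A \emph{lattice zonotope} is a lattice translate of a Minkowski sum $Z=\sum_{e\in E}[0,v_e]$ of lattice segments. Take $S=\K[H]$, $s=1$ and $p_1=H$. After the substitution $m\mapsto-m$, the ring $A$ is the Gorenstein toric ring of the cone over $Z$. Examples are cubes, permutohedra and all centrally symmetric lattice polygons. For the $n$-cube we get
\[
x_1y_1=x_2y_2=\dots=x_ny_n,
\]
whose class group has rank $2^n-n-1$. For $n\ge3$ it is not quasi-symmetric. Indeed, a hyperplane contains at most half of the vertices, so no two vectors of the Gale diagram are parallel.
\end{Example}

\begin{Example}[Cayley sums]\label{ex:cayley}
Take $S=\K[z_1,\dots,z_s]$ and $p_j=z_j$, and put $Z_j=\sum_{e\in E_j}[0,v_e]$. In the same way, $A$ is the toric ring of the cone in $\R^n\times\R^s$ generated by the sets $Z_j\times\{\epsilon_j\}$. This is the cone over the \emph{Cayley sum} of $Z_1,\dots,Z_s$. If each $Z_j$ is a segment, the Cayley sum is a Lawrence polytope.
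\end{Example}

\begin{Example}[Coulomb branches]\label{ex:coulomb}
Let $S$ be the ring of polynomial functions on $M\otimes\C$, and label $e$ by the linear form $v_e$, up to a scalar. Then $\Spec A$ is the Coulomb branch of an abelian gauge theory \cite[\S4]{BFN18}, that is, an affine hypertoric variety.
\end{Example}

\subsection{Transversality}
Some restriction on the labels is needed. For $S=\C[a,b]$, $f_1=a$ and $f_2=a-b^2$, the ring \eqref{eq:fiber} is the four-dimensional node $x_1y_1-x_2y_2=b^2$, which has no NCCR \cite[Thm.~3.1]{Dao10}.

\begin{Definition}\label{def:transversal}
A wall datum is \emph{transversal} if the following holds for every $J\subseteq E$ such that $(v_e)_{e\in J}$ is linearly independent, and for every maximal ideal $\Fm$ of $S$. The elements $p_j\in\Fm$ with $E_j\cap J\neq\emptyset$ form part of a regular system of parameters of $S_\Fm$.
\end{Definition}

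Each $p_j$ is counted once here, however many elements of $J$ it labels. Examples \ref{ex:zonotope}--\ref{ex:coulomb} are transversal. So is every datum with $S=\K[H]$.

\subsection{Sources of the construction}
Suppose that no two walls with the same label cross. Then our modules are indexed by the chambers of a periodic arrangement. This is the known construction for Lawrence and hypertoric varieties \cite{SVdB17,SVdB18,MW24}, and for the threefolds $xy=f$ \cite{BIKR08}. For a zonotope all walls have the same label, and further modules are needed at the crossings.

These modules come from nested (Schubert) matroids. Sanchez \cite{San23} showed that such matroids index full strong exceptional collections on permutohedral varieties. He did so by contracting set differences of polytopes with the greedy algorithm, and Lemma \ref{lem:contractible} below is a variant of that idea. The link between set differences and toric cohomology is due to Altmann, Buczy\'nski, Kastner and Winz \cite{ABKW20}. We also use Stanley's topological approach to local cohomology \cite{Sta82} and the cellular resolutions of Bayer and Sturmfels \cite{BS98}.

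The new point is that nested matroids give a local resolution at every crossing, and that these local resolutions glue along an arbitrary periodic arrangement.

\section{Main results}\label{sec:main}

\subsection{Resolution of $A(\SD)$}
A \emph{height function} is a tuple $\phi=(\phi_1,\dots,\phi_s)$ of functions $\phi_j\colon2^{E_j}\to\Z$. We regard $m\in M$ as the height function $B\mapsto m(B)$, and $c\in\Z^s$ as a tuple of constant functions. Put
\[
\max\phi=(\max\phi_1,\dots,\max\phi_s)\in\Z^s,\qquad
L(\phi)=\bigoplus_{m\in M}S\,p^{\max(\phi+m)}t^m.
\]
Then $L(0)=A$ and $L(\phi)L(\psi)\subseteq L(\phi+\psi)$. Thus $L(\phi)$ is an $A$-module of rank one. Up to isomorphism it depends only on the orbit of $\phi$ under $M\oplus\Z^s$.

Choose $\theta\in(0,1)^E$. The \emph{walls} are the hyperplanes in $M_\R$ on which some $u_e+\theta_e$ is an integer. For $u\in M_\R$ put
\[
J(u)=\{e\in E\mid u_e+\theta_e\in\Z\},\qquad
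T_e(u)=\Z\cap[u_e+\theta_e-1,\;u_e+\theta_e].
\]
The set $T_e(u)$ has two elements if $e\in J(u)$, and one otherwise. We take $\theta$ generic, which means that
\begin{equation}\label{eq:generic}
(v_e)_{e\in J(u)}\text{ is linearly independent for every }u\in M_\R.
\end{equation}
This excludes only finitely many hyperplanes from $(0,1)^E$. The walls cut $M_\R$ into relatively open convex polytopes, called \emph{cells}. There are finitely many cells modulo $M$.

\begin{Definition}\label{def:P}
For $u\in M_\R$, let $\CP(u)$ be the set of height functions $\phi$ such that each $\phi_j$ has the form
\[
\phi_j(B)=\min_{1\le i\le r}\big(c_i+x^i(B)\big),\qquad
c_i\in\Z,\quad x^i\in\prod_{e\in E_j}T_e(u),\quad x^1\ge x^2\ge\dots\ge x^r.
\]
Put $\CP=\bigcup_u\CP(u)$.
\end{Definition}

The set $\CP(u)$ depends only on the cell $\tau$ containing $u$, and we also write $\CP(\tau)$. It is finite modulo $\Z^s$. We have
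\[
0\in\CP(0),\qquad \CP(u+m)=\CP(u)+m,\qquad
\CP(\tau')\subseteq\CP(\tau)\ \text{ if }\tau\subseteq\overline{\tau'}.
\]
Fix a finite subset $\CP_0\subseteq\CP$ that meets every orbit of $M\oplus\Z^s$ in $\CP$, and put
\[
L=\bigoplus_{\phi\in\CP_0}L(\phi),\qquad\Lambda=\End_A(L).
\]
The Morita class of $\Lambda$ does not depend on the choice of $\CP_0$.

\begin{MainTheorem}\label{thm:A}
Let $\SD$ be a wall datum.
\begin{enumerate}[{\rm (a)}]
\item The ring $A=A(\SD)$ is a normal Gorenstein domain, and $L$ and $\Lambda$ are MCM $A$-modules.
\item If $\SD$ is transversal, then $\Lambda$ has finite global dimension. Hence $\Lambda$ is an NCCR of $A$.
\end{enumerate}
\end{MainTheorem}

Part (a) is proved in Section \ref{sec:CM} and part (b) in Section \ref{sec:gldim}.

\subsection{Van den Bergh's conjecture for zonotopes}

\begin{MainTheorem}\label{thm:B}
Over any field, the toric ring of the cone over a lattice zonotope has a toric NCCR. The same holds for the cone over a Cayley sum of lattice zonotopes.
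\end{MainTheorem}

\begin{Example}[Hartwig's threefolds]\label{ex:hartwig}
For \eqref{eq:Xab}, the walls form an $a\times b$ square grid on the torus $M_\R/M$. This is the six-vertex configuration in which every edge is occupied. There is one module for each face and one for each vertex, $2ab$ in all, as in the square dimer model.

Consider the corner of $\Lambda$ that belongs to the faces. It is generated by $\K[H]^{ab}$ and by elements $X_1^\pm,X_2^\pm$ that cross one edge, with
\[
X_i^\pm X_i^\mp=H,\qquad [X_1^\pm,X_2^\mp]=0.
\]
It is the twisted generalized Weyl algebra of this configuration, a version on the torus of the algebras $\mathcal A(\mathscr L)$ of \cite{Har16}. So the algebra of the lattice model is a corner of an NCCR. The deformations considered in \cite{Har16} are generally not finite over their centers, and we do not claim that they are NCCRs themselves.
\end{Example}

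\begin{Example}[Three nodes]
Let $A=\K[H,x_i,y_i]/(x_iy_i-H)$ with $i=1,2,3$. There are six orbits in $\CP$, represented by
\[
0,\qquad\min(1,|B\cap\{i,j\}|)\ \ (i<j),\qquad\min(1,|B|),\qquad\min(2,|B|).
\]
The resulting NCCR is the endomorphism ring of the sum of ideals
\[
A\oplus\bigoplus_{i<j}(H,y_iy_j)\oplus(H,y_1y_2y_3)\oplus(H,x_1x_2x_3).
\]
\end{Example}

\subsection{Fiber products and symmetric powers}

\begin{MainTheorem}\label{thm:C}
\leavevmode
\begin{enumerate}[{\rm (a)}]
\item Let $S$ and $f_1,\dots,f_n$ be as in Example \ref{ex:fiber}. Suppose that, for every choice of one prime factor of each $f_i$ and every maximal ideal $\Fm$, the distinct chosen primes that lie in $\Fm$ form part of a regular system of parameters of $S_\Fm$. Then the fiber product \eqref{eq:fiber} has an NCCR. In particular, every fiber product over $\K[H]$ of Kleinian singularities of type $A$ has an NCCR.
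\item Let $\operatorname{char}\K=0$, let $f\in\K[H]$ be non-constant, and let $d$ be odd. Consider the family
\[
X=\Spec\K[H,x,y,q_1,\dots,q_d]/(xy-f)\longrightarrow\mathbb A^1=\Spec\K[H].
\]
Then every relative symmetric power $(X\times_{\mathbb A^1}\dots\times_{\mathbb A^1}X)/\FS_n$ is Gorenstein and has an NCCR.
\end{enumerate}
\end{MainTheorem}

For $n=1$, $S=\C[[a,b]]$ and reduced $f_1$, part (a) is the existence theorem of \cite{BIKR08}. In that case the hypothesis is also necessary \cite{DH13}. For $d=1$ and $f=H$, the varieties in (b) are the local models of symmetric powers of semistable degenerations of surfaces without triple points, as studied in \cite{GHH19}.

\section{Nested functions}\label{sec:nested}

\subsection{Definition and first properties}
Let $J$ be a finite set. The \emph{increments} of $\xi\colon2^J\to\R$ in direction $e$ are the numbers $\xi(B\cup\{e\})-\xi(B)$ with $e\notin B$. We identify $2^J$ with the vertex set of the cube $Q=[0,1]^J$.

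\begin{Definition}
A function $\phi\colon2^J\to\Z$ is \emph{nested} if there are a chain $F_1\subseteq\dots\subseteq F_r\subseteq J$ and integers $c_1,\dots,c_r$ such that
\begin{equation}\label{eq:nested}
\phi(B)=\min_i\big(c_i+|B\setminus F_i|\big).
\end{equation}
\end{Definition}

Up to an additive constant, these are the rank functions of nested matroids. The restriction of a nested function to a face of $Q$ is nested. With $b_e=\min T_e(u)$, Definition \ref{def:P} says that $\phi\in\CP(u)$ if and only if
\begin{equation}\label{eq:local-form}
\phi_j(B)=b(B)+\nu_j\big(B\cap J(u)\big)
\end{equation}
for some nested functions $\nu_j$ on $J(u)\cap E_j$.

\begin{Lemma}\label{lem:basic}
Let $\phi$ be given by \eqref{eq:nested}.
\begin{enumerate}[{\rm (a)}]
\item The function $\phi$ is submodular, and its increments lie in $\{0,1\}$.
\item If all increments of $\xi\colon2^J\to\R$ lie in $[0,1]$, then $\max(\xi-\phi)=\max_i\big(\xi(F_i)-c_i\big)$.
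\item In \eqref{eq:nested} one can arrange that $F_1=\emptyset$ and that $c_i=\phi(F_i)$ for all $i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Put $\ell_i(B)=c_i+|B\setminus F_i|$. Each $\ell_i$ has increments in $\{0,1\}$, and hence so does their minimum. For $i\le i'$, comparing the contributions of each element of $J$ gives
\[
\ell_i(B)+\ell_{i'}(B')\ge\ell_i(B\cap B')+\ell_{i'}(B\cup B').
\]
This implies submodularity.

(b) We have $\xi(B)\le\xi(F)+|B\setminus F|$ for all $B$ and $F$, with equality for $B=F$. So $\max(\xi-\ell_i)=\xi(F_i)-c_i$.

(c) Apply the same inequality to $\xi=\phi$, and note that $\phi(F_i)\le c_i$.
\end{proof}

\subsection{Comparing two nested functions}
The cube $Q$ has a triangulation whose simplices are the chains in $2^J$. For $\CB\subseteq2^J$, let $\Delta(\CB)$ be the full subcomplex with vertex set $\CB$. Let $\hat\psi$ denote the extension of a function $\psi$ on $2^J$ that is affine on each simplex.

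We need the greedy theorem of Edmonds \cite{Edm70} and Lov\'asz \cite{Lov83}. Let $\psi$ be submodular with $\psi(\emptyset)=0$. Each maximal chain determines a \emph{greedy vector} $x\in\R^J$ by the conditions $x(F)=\psi(F)$ for $F$ in the chain. If $P$ is the convex hull of the greedy vectors, then
\[
\hat\psi(a)=\max_{x\in P}\langle a,x\rangle\qquad(a\in Q).
\]
In particular, $x(B)\le\psi(B)$ for all $x\in P$, and the extension of any submodular function is convex.

\begin{Lemma}\label{lem:contractible}
Let $\phi$ and $\psi$ be nested, and put $\CB=\{B\mid\psi(B)>\phi(B)\}$. Then $\Delta(\CB)$ is empty or contractible.
\end{Lemma}
\begin{proof}
After adding the same constant to both functions, we may assume $\psi(\emptyset)=0$. Let $P$ be as above. The coordinates of a greedy vector are increments of $\psi$, so $P\subseteq[0,1]^J$. Consider the open subset
\[
W=\{(a,x)\in Q\times P\mid\langle a,x\rangle>\hat\phi(a)\}.
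\]
Since $\hat\phi$ is convex, both projections of $W$ have convex fibers. Each projection is therefore a homotopy equivalence onto its image. Indeed, openness gives local sections, a partition of unity glues them to a global section, and straight lines retract $W$ onto that section.

The image of $W$ in $Q$ is $\{\hat\psi>\hat\phi\}$. As $\hat\psi-\hat\phi$ is affine on simplices, this set deformation retracts onto $\Delta(\CB)$.

The image of $W$ in $P$ consists of those $x$ for which $x(B)>\phi(B)$ for some $B$. Write $\phi$ as in \eqref{eq:nested}. By Lemma \ref{lem:basic}(b), this image is
\[
W'=\{x\in P\mid x(F_i)>c_i\text{ for some }i\}.
\]
Let $x^*$ be the greedy vector of a maximal chain that contains all the $F_i$. Then $x^*(F_i)=\psi(F_i)\ge x(F_i)$ for all $x\in P$ and all $i$. Hence $W'$ is empty or star-shaped about $x^*$.
\end{proof}

For $w\in\R^J$, call $B\subseteq J$ \emph{$w$-maximal} if it maximizes $w(B)$. Equivalently, $B$ contains every $e$ with $w_e>0$ and no $e$ with $w_e<0$. For $\CB\subseteq2^J$ put
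\[
U(\CB)=\{w\in\R^J\mid\text{some }B\in\CB\text{ is $w$-maximal}\}.
\]
This is a union of closed orthants.

\begin{Lemma}\label{lem:orthants}
Let $\CB$ be as in Lemma \ref{lem:contractible}. If $\CB\neq2^J$, then the compactly supported cohomology $H_c^*(U(\CB))$ vanishes.
\end{Lemma}
\begin{proof}
We may assume $\CB\neq\emptyset$. The set $U(\CB)$ is the infinite cone over a subcomplex $N$ of the boundary of the cross-polytope, so $H^i_c(U(\CB))=\tilde H^{i-1}(N)$.

The vertices of the cross-polytope correspond to the facets of $Q$. A set of facets is a simplex of $N$ exactly when its intersection contains an element of $\CB$. Thus $N$ is the nerve of the covering of $\Delta(\CB)\cap\partial Q$ by the facets of $Q$. Lemma \ref{lem:contractible}, applied to the faces of $Q$, shows that the nonempty intersections in this covering are contractible. By the nerve theorem,
\[
N\simeq\Delta(\CB)\cap\partial Q.
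\]

A chain lies in $\partial Q$ unless it contains both $\emptyset$ and $J$. If $\CB$ does not contain both of these sets, then $\Delta(\CB)\cap\partial Q=\Delta(\CB)$, which is contractible.

Otherwise, consider the nonempty complement $\CB'=\{B\mid\phi(B)+1>\psi(B)\}$. The complex $\Delta(\CB')$ lies in the sphere $\partial Q$, and it is contractible by Lemma \ref{lem:contractible}. Its complement in $\partial Q$ deformation retracts onto $\Delta(\CB)\cap\partial Q$. By Alexander duality the latter is acyclic.
\end{proof}

\subsection{Comparing two cells}
For $w\in M_\R$, let $E^+(w)$, $E^-(w)$ and $E^0(w)$ be the sets of $e\in E$ for which $w_e$ is positive, negative and zero, respectively. The increments of $\phi\in\CP(u)$ in direction $e$ lie in $T_e(u)$, and
\begin{equation}\label{eq:T}
u_e<u'_e\quad\Longrightarrow\quad\max T_e(u)\le\min T_e(u').
\end{equation}
This gives the following lemma at once.

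\begin{Lemma}\label{lem:monotone}
Let $\phi\in\CP(u)$ and $\psi\in\CP(u')$. Put $w=u'-u$ and $J=E^0(w)\cap J(u)$. Then $\psi-\phi$ is non-decreasing in the directions $E^+(w)$, non-increasing in the directions $E^-(w)$, and constant in the directions $E^0(w)\setminus J$.
\end{Lemma}

The next lemma will show that morphisms factor through every cell that lies between their source and their target.

\begin{Lemma}\label{lem:gate}
Let $\psi\in\CP(u)$ and $u'\in M_\R$. There is $\gamma\in\CP(u')$ such that
\[
\max(\psi-\xi)=\max(\psi-\gamma)+\max(\gamma-\xi)
\]
for all $\xi\in\CP(u'')$, whenever $u''=u+\lambda(u'-u)$ with $\lambda\ge1$.
\end{Lemma}
\begin{proof}
Put $w=u'-u$. Let $\Phi_j$ be the face of $2^{E_j}$ formed by the sets that contain $E^-(w)\cap E_j$ and avoid $E^+(w)$. Put
\[
y_e=\min T_e(u')\ \text{ for }e\in E^+(w),\qquad y_e=\max T_e(u')\ \text{ for }e\in E^-(w).
\]
Let $\gamma_j$ be the function that agrees with $\psi_j$ on $\Phi_j$ and has constant increment $y_e$ in each direction $e\notin E^0(w)$. It is obtained from the expression for $\psi_j$ in Definition \ref{def:P} by replacing $x^i_e$ with $y_e$ for these $e$ and adjusting the constants. The vectors $x^i$ still form a chain, so $\gamma\in\CP(u')$.

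Let $e\in E^+(w)$. By \eqref{eq:T}, the increments of $\psi$ in direction $e$ are at most $y_e$, and those of $\xi$ are at least $y_e$. For $e\in E^-(w)$ the inequalities are reversed. Hence $\psi_j-\gamma_j$, $\gamma_j-\xi_j$ and $\psi_j-\xi_j$ all attain their maxima on $\Phi_j$. Since $\psi_j=\gamma_j$ on $\Phi_j$, the claim follows.
\end{proof}

\section{The Cohen--Macaulay property}\label{sec:CM}

\subsection{The endomorphism ring}

\begin{Proposition}\label{prp:hom}
For $\phi,\psi\in\CP$ we have $\Hom_A\big(L(\phi),L(\psi)\big)=L(\psi-\phi)$.
\end{Proposition}
\begin{proof}
The inclusion $\supseteq$ is clear. Both $L(\phi)$ and $L(\psi)$ span $K[M]$ over $K$, so every homomorphism is multiplication by an element of $K[M]$. The homogeneous components of this element are again homomorphisms. Replacing $\psi$ by $\psi+m$, we reduce to an element $a\in K$. It satisfies
\begin{equation}\label{eq:hom}
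a\in S\,p^{\max(\psi+m)-\max(\phi+m)}\qquad\text{for all }m\in M,
\end{equation}
and we must show that $a\in Sp^{\max(\psi-\phi)}$.

Fix $j$, and let $w$ and $J$ be as in Lemma \ref{lem:monotone}. By that lemma, $\psi_j-\phi_j$ attains its maximum at a set $B$ that contains $E^+(w)\cap E_j$ and avoids $E^-(w)$. By \eqref{eq:generic}, the forms $(v_e)_{e\in J}$ are independent, and they vanish on $w$. So we can perturb $w$ to a rational vector $w'$ with these properties: every $w'_e$ is nonzero, the signs on $E^\pm(w)$ are unchanged, and an element $e\in J\cap E_j$ has $w'_e>0$ if and only if $e\in B$.

The set $B'=\{e\in E_j\mid w'_e>0\}$ differs from $B$ only in directions in which $\psi_j-\phi_j$ is constant. Let $m\in M$ be a large positive multiple of $w'$. Then both $\psi_j+m$ and $\phi_j+m$ attain their maxima at $B'$. Now \eqref{eq:hom} shows that the order of $a$ at $p_j$ is at least
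\[
\psi_j(B')-\phi_j(B')=\max(\psi_j-\phi_j).
\]
It also shows that $a$ has no pole at any other height one prime of $S$.
\end{proof}

\subsection{The toric case}
Let $A^\circ$ and $L^\circ(\phi)$ denote the objects defined by the same $E_j$ and $v_e$, but with $S=\K[z_1,\dots,z_s]$ and $p_j=z_j$. Then $A^\circ$ is the semigroup ring of the lattice points of the cone
\[
C=\{(w,c)\in M_\R\times\R^s\mid c_j\ge w(B)\text{ for all $j$ and all }B\subseteq E_j\}.
\]
This cone has dimension $n+s$, and it is pointed because the $v_e$ span. Its interior lattice points span the principal ideal $z_1\cdots z_sA^\circ$. Hence $A^\circ$ is Gorenstein \cite[Thm.~6.3.5]{BH98}.

The module $L^\circ(\phi)$ is spanned by the monomials $z^ct^m$ with $c_j\ge\phi_j(B)+m(B)$ for all $j$ and $B$. Their exponents are the lattice points of a rational polyhedron with recession cone $C$. So $L^\circ(\phi)$ is finitely generated.

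\begin{Proposition}\label{prp:CM}
For $\phi,\psi\in\CP$, the $A^\circ$-module $L^\circ(\psi-\phi)$ is MCM.
\end{Proposition}
\begin{proof}
Put $f=\psi-\phi$ and $N=L^\circ(f)$. Let $\mathfrak n$ be the ideal of $A^\circ$ spanned by the non-constant monomials. We must show that $H^i_{\mathfrak n}(N)=0$ for $i<n+s$. The component of degree $(m,c)$ equals the component of degree zero for the function $f+m-c$. Since $\psi+m-c\in\CP$, it is enough to treat degree zero.

\emph{Step 1: a topological formula.}
By \cite[Thm.~6.2.5]{BH98}, $H^*_{\mathfrak n}(N)$ is the cohomology of the complex whose $i$-th term is the sum of the localizations $N_G$ over the $i$-dimensional faces $G$ of $C$. Here $N_G$ is obtained by inverting the monomials in $G$, and the differential is given by incidence numbers.

Let $(w,c)$ lie in the relative interior of $G$. The degree zero part of $N_G$ is $\K$ if $f_j(B)\le0$ for every pair $(j,B)$ with $c_j=w(B)$, and it is zero otherwise. The points $(w,c)$ that satisfy this condition form an open subset $O\subseteq C$. The degree zero part of the complex is the compactly supported cellular cochain complex of $O$. Thus $H^i_{\mathfrak n}(N)_0=H^i_c(O)$.

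Put $r_j=c_j-\max_{B\subseteq E_j}w(B)$. This identifies $C$ with $M_\R\times\R_{\ge0}^s$. Define closed subsets of $M_\R$ by
\[
U_j=\{w\mid f_j(B)>0\text{ for some $w$-maximal }B\subseteq E_j\},\qquad U=\bigcap_jU_j.
\]
Then $O=\{(w,r)\mid r_j>0\text{ whenever }w\in U_j\}$. The part of $O$ over $U$ is $U\times\R_{>0}^s$. Every other fiber of $O\to M_\R$ has a closed half-line as a factor, and so has no compactly supported cohomology. Therefore
\[
H^i_{\mathfrak n}(N)_0=H_c^{i-s}(U).
\]

\emph{Step 2: reduction to a single crossing.}
Let $\phi\in\CP(u)$ and $\psi\in\CP(u')$. Put $w^0=u'-u$ and $J=E^0(w^0)\cap J(u)$. Suppose that $B$ is $w$-maximal and $\lambda\ge0$. We can turn $B$ into a $(w+\lambda w^0)$-maximal set by adding elements of $E^+(w^0)$ and removing elements of $E^-(w^0)$. By Lemma \ref{lem:monotone} this does not decrease $f$. Hence
\[
U+\R_{\ge0}w^0\subseteq U.
\]

Let $U'$ be the closed subset of all $w$ with $w+\R w^0\subseteq U$. If $w^0=0$, then $U'=U$. Otherwise, each nonempty fiber of $U\setminus U'\to M_\R/\R w^0$ is a closed half-line. In both cases $H^*_c(U)=H^*_c(U')$.

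A point $w$ lies in $U'$ if and only if $w-\lambda w^0\in U$ for all large $\lambda$. For large $\lambda$, the $(w-\lambda w^0)$-maximal subsets of $E_j$ are those that contain $E^-(w^0)\cap E_j$, avoid $E^+(w^0)$, and are $w$-maximal on $E^0(w^0)\cap E_j$. The first two conditions define a face of $2^{E_j}$. On this face $f_j(B)$ depends only on $B\cap J$, by Lemma \ref{lem:monotone}. By \eqref{eq:local-form}, it is a difference of two nested functions on $J\cap E_j$.

Let $\CB_j\subseteq2^{J\cap E_j}$ be the set on which this difference is positive. Then $U'$ is the preimage of $\prod_jU(\CB_j)$ under the map $M_\R\to\R^J$, $w\mapsto(w_e)_{e\in J}$. This map is surjective by \eqref{eq:generic}, so
\[
U'\cong\R^{n-|J|}\times\prod_jU(\CB_j).
\]
If $\CB_j=2^{J\cap E_j}$ for every $j$, then $U'\cong\R^n$. If not, then $H^*_c(U')=0$ by Lemma \ref{lem:orthants} and the K\"unneth formula. In both cases $H^i_c(U)=0$ for $i<n$, as required.
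\end{proof}

\subsection{Change of base}

\begin{proof}[Proof of Theorem \ref{thm:A}{\rm(a)}]
Let $\phi,\psi\in\CP$. The ring $S\otimes_\K A^\circ$ is flat and of finite type over the regular ring $S$, with Gorenstein fibers. Hence it is Gorenstein. The module $S\otimes_\K L^\circ(\psi-\phi)$ is flat over $S$, with MCM fibers by Proposition \ref{prp:CM}. Hence it is MCM.

Both are free over $S[z_1,\dots,z_s]$, so $z_1-p_1,\dots,z_s-p_s$ is a regular sequence on both. The quotients by this sequence are $A$ and $L(\psi-\phi)$. Thus $A$ is Gorenstein and $L(\psi-\phi)$ is MCM. Proposition \ref{prp:hom} now shows that $\Lambda$ is MCM. Taking $\phi=0$ shows that $L$ is MCM, and in particular reflexive.

Finally, $A$ is the intersection of $K[M]$ with a family of valuation rings. These are the rings of the Gauss valuations of the height one primes of $S$ other than the $(p_j)$, and of the valuations
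\[
\sum_m a_mt^m\longmapsto\min_m\big(\operatorname{ord}_{p_j}(a_m)-m(B)\big)\qquad(B\subseteq E_j).
\]
So $A$ is a normal domain.
\end{proof}

\section{Global dimension}\label{sec:gldim}
In this section $\SD$ is transversal. We may assume that $\CP_0$ contains exactly one element of each orbit.

\subsection{Graded modules}
Let $\CC$ be the $S$-linear category with object set $\CP$ and morphisms
\[
\CC(\phi,\psi)=S\,p^{\max(\psi-\phi)}\subseteq K,
\]
composed by multiplication. A \emph{$\CC$-module} is a covariant $S$-linear functor from $\CC$ to $S$-modules. The functors $\CC(\phi,-)$ are projective generators. For a cell $\tau$, let $\CC_\tau$ be the full subcategory with object set $\CP(\tau)$.

\begin{Lemma}\label{lem:graded}
We have $\gldim\Lambda\le n+\gldim\CC$.
\end{Lemma}
\begin{proof}
By Proposition \ref{prp:hom}, $\Lambda$ is $M$-graded, and the degree $m$ part of its $(\psi,\phi)$ entry is $\CC(\phi,\psi+m)$. Objects of $\CC$ that differ by an element of $\Z^s$ are isomorphic. So $\CC$-modules are the same as graded $\Lambda$-modules.

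Let $X$ be any $\Lambda$-module. Then $X\otimes_\K\K[M]$ is a graded module, where $\lambda\in\Lambda_m$ acts as $\lambda\otimes t^m$. The Koszul complex of the operators $1\otimes(t^{\epsilon_i}-1)$ is a resolution of $X$, of length $n$, by finite sums of copies of this module. Graded projective modules are projective, and the bound follows.
\end{proof}

\subsection{A single cell}

\begin{Proposition}\label{prp:local}
Each category $\CC_\tau$ has finite global dimension.
\end{Proposition}
\begin{proof}
Since $\CP(\tau)$ is finite modulo $\Z^s$, the category $\CC_\tau$ is Morita equivalent to a module-finite $S$-algebra. It therefore suffices to bound the projective dimensions of the simple modules after localizing at a maximal ideal $\Fm$ of $S$, with a bound independent of $\Fm$. Replace $S$ by $S_\Fm$.

Let $u\in\tau$ and $J_j=J(u)\cap E_j$. Let $\Sigma$ be the set of $j$ with $p_j\in\Fm$ and $J_j\neq\emptyset$. By \eqref{eq:generic} and transversality, $(p_j)_{j\in\Sigma}$ is part of a regular system of parameters.

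Components with $j\notin\Sigma$ do not affect the isomorphism class of an object. By \eqref{eq:local-form}, we may therefore take the objects to be tuples $\nu=(\nu_j)_{j\in\Sigma}$ of nested functions on the sets $J_j$, with
\[
\CC_\tau(\nu,\xi)=S\prod_{j\in\Sigma}p_j^{\max(\xi_j-\nu_j)}.
\]
Call $\nu$ \emph{normalized} if $\nu_j(\emptyset)=0$ for all $j$. Every object is isomorphic to a normalized one. A composite $\nu\to\xi\to\nu$ between distinct normalized objects lies in $\Fm$. So the simple modules are the modules $D_\nu$, for normalized $\nu$, with value $S/\Fm$ at $\nu$ and value zero at the other normalized objects.

Fix a normalized $\nu$. By Lemma \ref{lem:basic}(c), there are chains $\CF_j$ containing $\emptyset$ such that
\[
\nu_j(B)=\min_{F\in\CF_j}\big(\nu_j(F)+|B\setminus F|\big).
\]
For a tuple $I=(I_j)$ of subsets $I_j\subseteq\CF_j$, define an object $\nu^I$ by
\[
\nu^I_j(B)=\min_{F\in\CF_j}\big(\nu_j(F)-\mathbf 1_{I_j}(F)+|B\setminus F|\big).
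\]
Lemma \ref{lem:basic}(b) gives, for every object $\xi$,
\begin{equation}\label{eq:koszul}
\max(\xi_j-\nu^I_j)=\max_{F\in\CF_j}\big(\xi_j(F)-\nu_j(F)+\mathbf 1_{I_j}(F)\big).
\end{equation}
The projective modules $\CC_\tau(\nu^I,-)$ decrease as $I$ grows. Place $\CC_\tau(\nu^I,-)$ in degree $\sum_j|I_j|$, and take signed sums of inclusions as differentials. This gives a Koszul-type complex $\mathsf K$ of length $\sum_j|\CF_j|\le2n$.

Evaluate $\mathsf K$ at a normalized object $\xi$. The result is a tensor product over $j\in\Sigma$ of complexes $\mathsf K_j$ of free $S$-modules. There are two cases.
\begin{enumerate}[{\rm (i)}]
\item Suppose that $\xi_j-\nu_j$ is not constant on $\CF_j$. Choose $F\in\CF_j$ at which its value is smaller than its maximum on $\CF_j$. Adding $F$ to $I_j$ does not change \eqref{eq:koszul}. So $\mathsf K_j$ is the cone of an isomorphism, and it is contractible.
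\item Otherwise $\xi_j=\nu_j$ on $\CF_j$, because both vanish at $\emptyset$. The term of $\mathsf K_j$ indexed by $I_j=\emptyset$ is $S$, and all other terms are $p_jS$. The subcomplex with all terms $p_jS$ is acyclic. So $\mathsf K_j$ is a free resolution of $S/(p_j)$.
\end{enumerate}
Since $(p_j)_{j\in\Sigma}$ is a regular sequence, $\mathsf K$ is a projective resolution of a module $N_\nu$. Its value at $\xi$ is $S/(p_j:j\in\Sigma)$ if $\xi_j=\nu_j$ on $\CF_j$ for every $j$, and zero otherwise. In the first case $\xi\le\nu$, by \eqref{eq:koszul} with all $I_j$ empty.

Complete $(p_j)_{j\in\Sigma}$ to a regular system of parameters. The added parameters form a regular sequence on $N_\nu$, so
\[
\pd(N_\nu/\Fm N_\nu)\le2n+\dim S.
\]
The module $N_\nu/\Fm N_\nu$ has finite length. It has $D_\nu$ as a quotient, and the kernel has only composition factors $D_\xi$ with $\xi<\nu$. By induction on the finite poset of normalized objects,
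\[
\pd D_\nu\le2n+\dim S+|\CP(\tau)/\Z^s|.\qedhere
\]
\end{proof}

\subsection{Gluing the cells}
For a $\CC$-module $X$ and a cell $\tau$, put
\[
I_\tau X=\CC\otimes_{\CC_\tau}\big(X|_{\CC_\tau}\big).
\]
Let $\psi\in\CP$. Lemma \ref{lem:gate}, with $u''=u'\in\tau$, gives $\gamma\in\CP(\tau)$ such that the restriction of $\CC(-,\psi)$ to $\CC_\tau$ is isomorphic to $\CC_\tau(-,\gamma)$. Hence
\begin{equation}\label{eq:ind}
(I_\tau X)(\psi)\cong X(\gamma).
\end{equation}
In particular, induction from $\CC_\tau$ to $\CC$ is exact. It also preserves projective modules, so
\begin{equation}\label{eq:pd}
\pd I_\tau X\le\gldim\CC_\tau.
\end{equation}

If $\tau\subseteq\overline{\tau'}$, then $\CC_{\tau'}\subseteq\CC_\tau$, and there are natural maps $I_{\tau'}X\to I_\tau X\to X$. Orient the cells and multiply these maps by incidence numbers. We obtain a complex
\begin{equation}\label{eq:cellular}
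0\to\bigoplus_{\dim\tau=n}I_\tau X\to\dots\to\bigoplus_{\dim\tau=1}I_\tau X\to\bigoplus_{\dim\tau=0}I_\tau X\to X\to0.
\end{equation}

\begin{Proposition}\label{prp:cellular}
The complex \eqref{eq:cellular} is exact for every $\CC$-module $X$.
\end{Proposition}
\begin{proof}
The complex is bounded, and its terms are exact functors of $X$ that commute with direct sums. By dimension shifting it suffices to treat $X=\CC(\phi,-)$. Evaluate at $\psi\in\CP(u)$.

For $\xi\in\CP$ put $\delta(\xi)=\max(\psi-\xi)+\max(\xi-\phi)\in\Z^s$. If $\gamma$ and $\xi$ are as in Lemma \ref{lem:gate}, then
\begin{equation}\label{eq:delta}
\delta(\gamma)\le\max(\psi-\gamma)+\max(\gamma-\xi)+\max(\xi-\phi)=\delta(\xi).
\end{equation}
Taking $u''=u'$, we see that $\delta$ has a least value $d(\tau)$ on each set $\CP(\tau)$. By \eqref{eq:ind}, the map $(I_\tau X)(\psi)\to X(\psi)$ is injective with image $Sp^{d(\tau)}$. The function $d$ has three properties.
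\begin{enumerate}[{\rm (i)}]
\item If $\tau\subseteq\overline{\tau'}$, then $d(\tau)\le d(\tau')$, since $\CP(\tau')\subseteq\CP(\tau)$.
\item It is non-decreasing along every ray that starts at $u$, by \eqref{eq:delta}.
\item Its value on the cell containing $u$ is $\max(\psi-\phi)$.
\end{enumerate}

Suppose first that $S=\K[z_1,\dots,z_s]$ and $p_j=z_j$. Consider the part of the complex of multidegree $\alpha\in\Z^s$. It is zero unless $\alpha\ge\max(\psi-\phi)$. In that case it is the augmented cellular chain complex of the union of the cells with $d(\tau)\le\alpha$. By (i) this union is a closed subcomplex of $M_\R$. By (ii) and (iii) it is star-shaped about $u$. So the complex is exact.

A bounded exact complex of free $\K[z_1,\dots,z_s]$-modules is split exact. It therefore remains exact under the base change $z_j\mapsto p_j$, which gives the complex for general $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}{\rm(b)}]
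Translation by $m\in M$ identifies $\CC_\tau$ with $\CC_{\tau+m}$, and there are finitely many cells modulo $M$. By Proposition \ref{prp:local}, the number $g=\max_\tau\gldim\CC_\tau$ is finite. Proposition \ref{prp:cellular} and \eqref{eq:pd} give $\gldim\CC\le n+g$. By Lemma \ref{lem:graded}, $\gldim\Lambda\le2n+g$. Together with part (a), this shows that $\Lambda$ is an NCCR.
\end{proof}

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A lattice translation of any $Z_j$ does not change the toric ring, so we may write $Z_j=\sum_{e\in E_j}[0,v_e]$. If the $v_e$ do not span, the ring is a Laurent polynomial ring over the one defined by their saturated span, and NCCRs persist under Laurent extensions. So we may assume that they span. The ring is then $A(\SD)$ for the transversal datum of Example \ref{ex:cayley}, and Theorem \ref{thm:A} applies. The summands $L(\phi)$ have rank one. A single zonotope is the case $s=1$.
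\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) In Example \ref{ex:fiber}, a linearly independent subset of $E$ is a choice of at most one prime factor of each $f_i$. So the hypothesis says that the datum is transversal, and Theorem \ref{thm:A} applies.

(b) Take $S=\K[H]$ and $f_1=\dots=f_n=f$. Then $E=\{1,\dots,n\}\times\{1,\dots,r\}$, where $r$ is the number of prime factors of $f$, counted with multiplicity. Choose distinct $\theta_1,\dots,\theta_r\in(0,1)$ and put $\theta_{(i,a)}=\theta_a$. Condition \eqref{eq:generic} holds, and $\CP$ is stable under $G=\FS_n$. If we choose $\CP_0$ to be $G$-stable, then $L$ is a $G$-equivariant $A$-module.

The coordinate ring of the $n$-fold fiber power of $X$ is the polynomial ring $R=A[q_{il}]$, with $1\le i\le n$ and $1\le l\le d$. The module $L'=R\otimes_AL$ is $G$-equivariant and MCM, and $\End_R(L')=\Lambda[q_{il}]$ is an NCCR of $R$.

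The fixed locus of a transposition has codimension $d+1\ge2$, so $G$ acts freely in codimension one. The canonical module of the complete intersection $R$ is generated by
\[
dH\wedge\bigwedge_{i=1}^n\Big(\frac{dx_i}{x_i}\wedge dq_{i1}\wedge\dots\wedge dq_{id}\Big).
\]
This form is $G$-invariant because $d+1$ is even. Hence $R^G$ is a normal Gorenstein domain.

Consider the natural map
\[
\End_R(L')\rtimes G\longrightarrow\End_{R^G}(L').
\]
Both sides are reflexive $R^G$-modules, and the map is an isomorphism over the locus where $G$ acts freely. So it is an isomorphism. The left side is MCM over $R^G$, and it has finite global dimension because $|G|$ is invertible. It is therefore an NCCR of $R^G$.
\end{proof}

\section{Conclusion and further directions}\label{sec:conclusion}

The resolutions above are assembled from local pieces. Each cell of a periodic arrangement carries a finite order built from nested matroids. These orders are glued by the complex \eqref{eq:cellular}. Transversality is used only to show that the local orders have finite global dimension.

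Conjecture \ref{conj} remains open for general polytopes. It cannot be proved with rank one modules alone, because of the example in \cite[\S10.1]{SVdB17}. We close with three questions that are closer to the present methods.

\begin{Problem}
If $A(\SD)$ has an NCCR, must $\SD$ be transversal? The answer is yes for reduced $f$ in the threefold case $xy=f$ over $\C[[a,b]]$ \cite{DH13}.
\end{Problem}

\begin{Problem}
Do fiber products of arbitrary normal crossing degenerations have NCCRs? The first case to settle is the hypersurface $x_1\cdots x_a=y_1\cdots y_b$. Theorem \ref{thm:C}(a) covers $b=2$.
\end{Problem}

\begin{Problem}
Replace the flat walls by the staircase paths of \cite{Har16}, or by their analogues in higher rank. For which periodic vertex configurations is the twisted generalized Weyl algebra a corner of an NCCR?
\end{Problem}

\end{document}
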